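\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bf The Sharp Growth Condition for Nonlinear Evolution Equations with Locally Monotone Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the local monotonicity constant of a coercive operator may grow if the associated evolution equation in a Gelfand triple $V\subseteq H\subseteq V^*$ is to be well posed. Let $\alpha$ be the coercivity exponent, and let the constant be of order $r^\alpha\omega(r)$ on the ball of radius $r$ in $V$. If $\int^\infty dr/(r\log r\,\omega(r))=\infty$, then a unique solution exists and depends continuously on the data, with no compactness assumption. If the integral converges, then there are autonomous equations with a continuum of solutions in a compact triple, and with no solution in a non-compact triple. This sharpens a theorem of W.~Liu, which requires a compact embedding and, for uniqueness, a bounded $\omega$. Under an additional sector condition, uniqueness holds as soon as $\int^\infty dr/(r\omega(r))=\infty$. We give applications to quasi-linear equations on unbounded intervals and to logarithmically supercritical hyperdissipative Navier--Stokes equations.
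\end{abstract}

\section{Main results}

Let $H$ be a real separable Hilbert space and $V$ a real reflexive Banach space with a continuous and dense embedding into $H$, so that
$$V\subseteq H\equiv H^*\subseteq V^*$$
is a Gelfand triple. We write $\la\cdot,\cdot\ra$ for the pairing of $V^*$ and $V$, and also for the inner product of $H$. We study the problem
\begin{equation}\label{eq}
u'(t)=A(t,u(t))+b(t),\quad 0<t<T,\qquad u(0)=u_0\in H,
\end{equation}
where $A:[0,T]\times V\to V^*$ is measurable in $t$. Fix $\alpha>1$, let $\alpha'=\alpha/(\alpha-1)$, and put
$$X=L^\alpha([0,T];V),\qquad X^*=L^{\alpha'}([0,T];V^*),\qquad W=\{u\in X:\ u'\in X^*\}.$$
Unless stated otherwise, a solution is an element of $W\subseteq C([0,T];H)$ that satisfies (\ref{eq}).

For monotone and coercive operators the well-posedness of (\ref{eq}) is classical \cite{Li69,Z90}. Liu \cite[Theorem 1.1]{Liu11} replaced monotonicity by the condition
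\begin{equation}\label{liu1}
\la A(t,v_1)-A(t,v_2),v_1-v_2\ra\le\big(C+\rho(v_1)+\eta(v_2)\big)\|v_1-v_2\|_H^2,
\end{equation}
where $\rho,\eta\ge0$ are bounded on bounded subsets of $V$. He obtained existence if the embedding $V\subseteq H$ is compact, and uniqueness if in addition
\begin{equation}\label{liu2}
\rho(v)+\eta(v)\le C(1+\|v\|_V^\alpha)(1+\|v\|_H^\gamma).
\end{equation}
This theorem was extended to generalized coercivity conditions by Liu and R\"ockner \cite{LR13}, and to multiplicative noise by R\"ockner, Shang and Zhang \cite{RSZ}. Both papers keep the compactness assumption and the exponent $\alpha$ in the uniqueness condition. Compactness is not needed in \cite{LR10}, where (\ref{liu2}) holds and one of $\rho,\eta$ vanishes. Nor is it needed in the critical variational setting of Agresti and Veraar \cite{AV}, where $V$ is a Hilbert space, $\alpha=2$, and the nonlinearities are locally Lipschitz with at most critical growth. Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR} proved existence without compactness for pseudo-monotone operators, but in a non-compact triple (\ref{liu1}) does not imply pseudo-monotonicity.

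Condition (\ref{liu2}) makes the coefficient in (\ref{liu1}) integrable along solutions, which is what Gronwall's lemma requires. One might therefore expect it to be optimal. We show that it is not, and we find the exact condition. The same condition decides whether compactness can be dropped from the existence theorem.

Let $\kappa:[0,\infty)\to[1,\infty)$ be any nondecreasing function with $\kappa(r)\ge1+r^\alpha$, and put
$$\omega(r)=\sup_{0\le s\le r}\frac{\kappa(s)}{1+s^\alpha}.$$
In the following hypotheses $\delta>0$, the function $f\ge0$ is integrable on $[0,T]$, and $h:[0,\infty)\to[1,\infty)$ is nondecreasing. They are required for all $t\in[0,T]$ and $v,v_1,v_2\in V$.
\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) $\la A(t,v_1+sv_2),v\ra$ is continuous in $s\in\R$.
\item[$(H2)$] (Local monotonicity with rate $\kappa$)
\begin{align*}
&\la A(t,v_1)-A(t,v_2),v_1-v_2\ra\\
&\qquad\le\kappa\big(f(t)^{1/\alpha}+\|v_1\|_V+\|v_2\|_V\big)\,h\big(\|v_1\|_H+\|v_2\|_H\big)\,\|v_1-v_2\|_H^2.
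\end{align*}
\item[$(H3)$] (Coercivity) $\ 2\la A(t,v),v\ra\le-\delta\|v\|_V^\alpha+f(t)(1+\|v\|_H^2)$.
\item[$(H4)$] (Growth) $\ \|A(t,v)\|_{V^*}\le\big(f(t)^{1/\alpha'}+\|v\|_V^{\alpha-1}\big)\,h(\|v\|_H)$.
\end{enumerate}

\begin{rem}
Every operator that satisfies the four hypotheses of \cite{Liu11} satisfies $(H1)$--$(H4)$ for some $\kappa$. Under (\ref{liu2}) one can take $\kappa(r)=1+r^\alpha$, so that $\omega\equiv1$. This choice also covers the deterministic case of the well-posedness theorem in \cite[Part I]{RSZ}.
\end{rem}

\begin{thm}\label{T1}
Let $V\subseteq H\subseteq V^*$ be an arbitrary Gelfand triple. Assume $(H1)$--$(H4)$ and
\begin{equation}\label{O}
\int_2^\infty\frac{dr}{r\log r\;\omega(r)}=\infty .
\end{equation}
Then $(\ref{eq})$ has exactly one solution for each $u_0\in H$ and $b\in X^*$. The map $(u_0,b)\mapsto u$ is continuous from $H\times X^*$ to $C([0,T];H)$, and the Galerkin approximations converge to $u$ in $C([0,T];H)$.
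\end{thm}

The converse holds for every $\alpha$ and every $\kappa$.

\begin{thm}\label{T2}
Suppose that $(\ref{O})$ fails. For each of the following two statements there are a Gelfand triple, an element $u_0\in H$, and a continuous time-independent operator $A:V\to V^*$ satisfying $(H1)$--$(H4)$ with constant $f$ and $h$, such that the statement holds with $b=0$.
\begin{enumerate}
\item[(1)] The embedding $V\subseteq H$ is compact, and $(\ref{eq})$ has a continuum of solutions on every interval $[0,T]$.
\item[(2)] There is no $T>0$ for which $(\ref{eq})$ has a solution on $[0,T]$.
\end{enumerate}
In both cases $(\ref{liu1})$ holds with $\rho(v)=\eta(v)=C\kappa(\|v\|_V)$.
\end{thm}

\begin{rem}
(1) Thus (\ref{O}) is necessary and sufficient for uniqueness in the class defined by $(H1)$--$(H4)$. It is also necessary and sufficient for existence in all triples. For instance, if
$$\kappa(r)=(1+r^\alpha)\big(\log\log(e^e+r)\big)^p,\qquad p\ge0,$$
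then both properties hold for $p\le1$ and both fail for $p>1$. In particular, neither (\ref{liu2}) nor compactness can simply be deleted from Liu's theorem.

(2) For $\alpha=2$ the two examples can be placed in $H_0^1(0,\pi)\subseteq L^2(0,\pi)$ and in $H^1(\R)\subseteq L^2(\R)$ respectively; see Remark \ref{Rsob}. The operators are abstract ones, and no sharpness is claimed for a particular differential equation.
\end{rem}

Many operators in applications have more structure, and then the factor $\log r$ in (\ref{O}) can be removed. Consider the following stronger form of $(H2)$.
\begin{enumerate}
\item[$(H2')$] (Sector condition) For some $\theta\in(0,1]$, the inequality $(H2)$ remains true when
$$\theta\,\|A(t,v_1)-A(t,v_2)\|_{V^*}\|v_1-v_2\|_V$$
is added to its left-hand side.
\end{enumerate}

\begin{thm}\label{T3}
(1) Assume only $(H2')$ and
\begin{equation}\label{O2}
\int_1^\infty\frac{dr}{r\,\omega(r)}=\infty .
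\end{equation}
Then at most one function $u\in X\cap L^\infty([0,T];H)$ with $u'\in\bigcap_{1\le q<\alpha'}L^q([0,T];V^*)$ satisfies $(\ref{eq})$.

(2) Let $\alpha=2$, let $\kappa(r)/(1+r^2)$ be nondecreasing, and suppose that $(\ref{O2})$ fails. Then there is an example as in Theorem \ref{T2}(1) which also satisfies $(H2')$.
\end{thm}

The three theorems are proved in Section 2, and Section 3 contains two applications. The letter $C$ denotes constants that may change from line to line.

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem \ref{T1}}

The proof has three parts. We first replace $\|\cdot\|_H^2$ by truncated energies that are Lipschitz continuous on $V^*$. We then average them over many truncation levels, which gives a substitute for Gronwall's lemma. Finally we use this substitute to prove strong convergence of approximate solutions. The idea of adjusting a free parameter until an Osgood condition appears goes back to Yudovich \cite{Yu95}. The identification of the limit follows the pseudo-monotonicity method of Hirano and Shioji \cite{H89,S97}, which is also used in \cite{Liu11,KR}.

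We use these standard facts \cite[Proposition 23.23]{Z90}: $W$ embeds continuously into $C([0,T];H)$; for $u\in W$ the function $\|u\|_H^2$ is absolutely continuous with derivative $2\la u',u\ra$; and polynomials with coefficients in $V$ are dense in $W$. Note that $V^*$ and $V$ are separable, because $H$ is dense in $V^*$.

For a closed subspace $U\subseteq V$, a number $\lambda\ge1$ and $x\in V^*$, define
\begin{align*}
F_\lambda(x)&=\sup\big\{2\la x,\varphi\ra-\|\varphi\|_H^2:\ \varphi\in U,\ \|\varphi\|_V\le\lambda\big\},\\
\|x\|_{U^*}&=\sup\big\{\la x,\varphi\ra:\ \varphi\in U,\ \|\varphi\|_V\le1\big\}.
\end{align*}
Then $F_\lambda\ge0$, and $F_\lambda$ is nondecreasing in $\lambda$. For $x\in H$ we have $F_\lambda(x)\le\|x\|_H^2$, with equality if $x\in U$ and $\|x\|_V\le\lambda$. The subspace $U$ is needed because a Galerkin equation controls the time derivative only on the Galerkin space.

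\begin{lem}\label{L1}
Let $w\in W^{1,1}([0,T];V^*)$ and $w(t)\in U$ for a.e.\ $t$. Then $F_\lambda(w)$ is absolutely continuous, and for a.e.\ $t$,
$$\Big|\frac{d}{dt}F_\lambda(w)\Big|\le2\lambda\|w'\|_{U^*},\qquad\text{and}\qquad\frac{d}{dt}F_\lambda(w)=2\la w',w\ra\ \text{ if }\|w(t)\|_V\le\lambda .$$
\end{lem}

\begin{proof}
Absolute continuity and the bound follow from $|F_\lambda(x)-F_\lambda(z)|\le2\lambda\|x-z\|_{U^*}$. Let $t\in(0,T)$ be a point at which $w$ and $F_\lambda(w)$ are differentiable, $w(t)\in U$ and $\|w(t)\|_V\le\lambda$. The function
$$s\mapsto F_\lambda(w(s))-2\la w(s),w(t)\ra+\|w(t)\|_H^2$$
is nonnegative and vanishes at $s=t$. Hence its derivative at $t$ is zero.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{L2}
Assume $(\ref{O})$. Let $U_n$ be closed subspaces of $V$, and let $w_n\in W$ with $w_n(t)\in U_n$ for a.e.\ $t$. Let $R_n\ge1$ and $g_n,\zeta_n\ge0$ be measurable functions such that, a.e.\ on $[0,T]$,
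\begin{equation}\label{key}
\|w_n\|_V\le R_n,\qquad R_n\|w_n'\|_{U_n^*}\le g_n,\qquad\la w_n',w_n\ra\le g_n\,\omega(R_n)\|w_n\|_H^2+\zeta_n .
\end{equation}
Suppose that $w_n(0)\to0$ in $H$, that $\sup_n\int_0^Tg_n\,dt<\infty$, and that $\int_{\{R_n\le\lambda\}}\zeta_n\,dt\to0$ for each $\lambda$. Then $1_{\{R_n\le\lambda\}}w_n\to0$ in $L^\infty([0,T];H)$ for each $\lambda$.
\end{lem}

\begin{proof}
Put $\lambda_i=2^{2^i}$ and $\omega_i=\omega(\lambda_i)$. Since $\int_{\lambda_i}^{\lambda_{i+1}}dr/(r\log r)=\log2$, condition (\ref{O}) gives $\sum_i1/\omega_i=\infty$. Fix $m\ge1$ and choose $N\ge m$ with
\begin{equation}\label{budget}
\sum_{i=m}^N\frac1{\omega_i}\ge24\sup_n\int_0^Tg_n\,dt .
\end{equation}
Let $n$ be so large that $\|w_n(0)\|_H^2\le2^{-N}$ and that $\bar\zeta=2\zeta_n1_{\{R_n\le\lambda_N\}}$ has integral at most $2^{-N-1}$. We drop the index $n$ and define, with $U=U_n$,
$$\Phi_i(t)=2^{-i}\sum_{j=1}^{2^i}F_{2^j}(w(t)).$$
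As $F_\lambda$ is nondecreasing in $\lambda$, we have $\Phi_{i-1}\le\Phi_i\le\|w\|_H^2$.

Let $i\le N$ and $j\le2^i$. We use the identity in Lemma \ref{L1} where $R\le2^j$, and the inequality where $R>2^j$. By (\ref{key}),
$$\frac{d}{dt}F_{2^j}(w)\le2g\omega_iF_{2^j}(w)+\bar\zeta+\frac{2^{j+1}}{R}\,g\,1_{\{2^j<R\}} .$$
The last terms have sum at most $4g$, however many levels $j$ there are. Averaging over $j$ therefore gives
\begin{equation}\label{avg}
\Phi_i'\le4g\omega_i\big(\Phi_i+2^{-i}\big)+\bar\zeta .
\end{equation}

By (\ref{budget}) there are times $0=s_N\le s_{N-1}\le\dots\le s_{m-1}=T$ such that
$$\omega_i\int_{s_i}^{s_{i-1}}g\,dt\le\frac1{24},\qquad m\le i\le N.$$
If $\Phi_i(s_i)\le2^{-i}$, then (\ref{avg}) and Gronwall's lemma yield
$$\Phi_i+2^{-i}\le\tfrac52\,e^{1/6}\,2^{-i}\le3\cdot2^{-i}\quad\text{on }[s_i,s_{i-1}].$$
Hence $\Phi_{i-1}\le\Phi_i\le2^{-(i-1)}$ on this interval. Since $\Phi_N(0)\le2^{-N}$, downward induction on $i$ shows that $\Phi_m\le2^{1-m}$ on all of $[0,T]$.

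For a.e.\ $t$ with $R(t)\le\lambda_{m-1}$, at least half of the terms $F_{2^j}(w(t))$ in $\Phi_m(t)$ are equal to $\|w(t)\|_H^2$. So $\|w(t)\|_H^2\le2^{2-m}$ for these $t$. As $m$ was arbitrary, the lemma follows.
\end{proof}

We also need the following form of Minty's argument.

\begin{lem}\label{L3}
Assume $(H1)$, $(H2)$ and $(H4)$, and fix $t$. Let $(v_n)$ be bounded in $V$ and converge in $H$ to $v\in V$. Put $q_n=\la A(t,v_n),v_n-v\ra$. Then $\limsup_nq_n\le0$. If $q_n\to0$, then $A(t,v_n)\rightharpoonup A(t,v)$ in $V^*$.
\end{lem}

\begin{proof}
We omit $t$. By reflexivity, $v_n\rightharpoonup v$ in $V$. Let $K$ bound the coefficient in $(H2)$ on a ball of $V$ that contains all $v_n$ and the unit ball around $v$. Then
$$q_n\le\la A(v),v_n-v\ra+K\|v_n-v\|_H^2\to0.$$
Now let $q_n\to0$. By $(H4)$ the sequence $A(v_n)$ is bounded; let $\xi$ be the weak limit of a subsequence. For $\|z\|_V\le1$ and $0<s<1$, we apply $(H2)$ to $v_n$ and $v-sz$ and pass to the limit. This gives $s\la\xi-A(v-sz),z\ra\le Ks^2\|z\|_H^2$. Dividing by $s$ and using $(H1)$, we get $\la\xi-A(v),z\ra\le0$ for all such $z$. Hence $\xi=A(v)$.
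\end{proof}

In particular, $A(t,\cdot)$ maps strongly convergent sequences to weakly convergent ones. So $Au:=A(\cdot,u(\cdot))$ is measurable whenever $u$ is, and by $(H4)$ it belongs to $X^*$ for $u\in X\cap L^\infty([0,T];H)$. The next result treats Galerkin approximation and continuous dependence together.

\begin{prp}\label{P}
Assume $(H1)$--$(H4)$ and $(\ref{O})$. Let $V_1\subseteq V_2\subseteq\cdots$ be closed subspaces of $V$ with dense union. Let $u_n\in W$ satisfy, for a.e.\ $t$,
\begin{equation}\label{gal}
u_n(t)\in V_n,\qquad\la u_n'(t),\varphi\ra=\la A(t,u_n(t))+b_n(t),\varphi\ra\quad\text{for all }\varphi\in V_n .
\end{equation}
If $u_n(0)\to u_0$ in $H$ and $b_n\to b$ in $X^*$, then a subsequence of $(u_n)$ converges in $C([0,T];H)$ to a solution of $(\ref{eq})$.
\end{prp}

\begin{proof}
\textbf{Step 1: weak limits.} By $(H3)$ and Young's inequality,
\begin{equation}\label{apriori}
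\frac{d}{dt}\|u_n\|_H^2+\frac\delta2\|u_n\|_V^\alpha\le f\,(1+\|u_n\|_H^2)+C\|b_n\|_{V^*}^{\alpha'} .
\end{equation}
Hence $\|u_n(t)\|_H\le M$ for some $M$, the sequence $(u_n)$ is bounded in $X$, and $(Au_n)$ is bounded in $X^*$. Pass to a subsequence such that $u_n$ converges weakly in $X$ and $Au_n\rightharpoonup\xi$ in $X^*$. Put $u(t)=u_0+\int_0^t(\xi+b)\,ds$. Integrating (\ref{gal}) for fixed $\varphi\in\bigcup_mV_m$ and using the bound in $H$, we find that $\|u(t)\|_H\le M$ and
\begin{equation}\label{weak}
u_n(t_n)\rightharpoonup u(t)\ \text{ in }H\quad\text{whenever }t_n\to t .
\end{equation}
Therefore $u$ is the weak limit of $u_n$ in $X$, and $u\in W$.

\textbf{Step 2: convergence in measure.} Choose polynomials $v_n$ with coefficients in $V_n$ such that $v_n\to u$ in $W$, and hence in $C([0,T];H)$. Set
$$w_n=u_n-v_n,\qquad R_n=1+f^{1/\alpha}+\|u_n\|_V+\|u\|_V+\|v_n\|_V .$$
The sequence $(R_n)$ is bounded in $L^\alpha([0,T])$. By (\ref{gal}) and $u'=\xi+b$,
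\begin{align*}
\la w_n',w_n\ra={}&\la Au_n-Au,u_n-u\ra+\la Au_n-Au,u-v_n\ra\\
&+\la b_n-b+u'-v_n',w_n\ra+\la Au-\xi,w_n\ra .
\end{align*}
We estimate the first term by $(H2)$, using $\|u_n-u\|_H^2\le2\|w_n\|_H^2+2\|u-v_n\|_H^2$ and $\kappa(R_n)\le2R_n^\alpha\omega(R_n)$. This shows that (\ref{key}) holds with $U_n=V_n$ and
\begin{align*}
g_n={}&4h(2M)R_n^\alpha+R_n\|Au_n+b_n-v_n'\|_{V^*},\\
\zeta_n={}&2h(2M)\kappa(R_n)\|u-v_n\|_H^2+|\la Au_n-Au,u-v_n\ra|\\
&+|\la b_n-b+u'-v_n',w_n\ra|+|\la Au-\xi,w_n\ra| .
\end{align*}
By H\"older's inequality, $(g_n)$ is bounded in $L^1$.

Fix $\lambda$. The first term of $\zeta_n$ tends to zero uniformly on $\{R_n\le\lambda\}$, and the next two tend to zero in $L^1$. For a.e.\ $t$ the sequence $1_{\{R_n\le\lambda\}}(t)w_n(t)$ is bounded by $\lambda$ in $V$, and by (\ref{weak}) it tends weakly to zero in $H$. So it tends weakly to zero in $V$. By dominated convergence, the integral of the last term over $\{R_n\le\lambda\}$ also tends to zero.

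Thus Lemma \ref{L2} applies. Since $\{R_n>\lambda\}$ has measure at most $C\lambda^{-\alpha}$, we conclude that $\|u_n-u\|_H\to0$ in measure. Along a subsequence, $u_n(t)\to u(t)$ in $H$ for a.e.\ $t$.

\textbf{Step 3: identification of the limit.} Let $q_n=\la Au_n,u_n-u\ra$. By $(H3)$, $(H4)$ and Young's inequality,
\begin{equation}\label{q}
q_n\le-\frac\delta4\|u_n\|_V^\alpha+C\big(f+\|u\|_V^\alpha\big).
\end{equation}
For a.e.\ $t$, the sequence $u_n(t)$ is therefore bounded in $V$ along any subsequence on which $q_n(t)$ is bounded below. Lemma \ref{L3} then gives $q_n^+\to0$ a.e. By (\ref{q}) and dominated convergence, $q_n^+\to0$ in $L^1$.

Let $t_n\to t$. The energy identities for $u_n$ and $u$ give
\begin{align*}
\|u_n(t_n)\|_H^2&=\|u_n(0)\|_H^2+2\int_0^{t_n}\big(q_n+\la Au_n,u\ra+\la b_n,u_n\ra\big)\,ds\\
&=\|u(t)\|_H^2+2\int_0^{t_n}q_n\,ds+o(1).
\end{align*}
Together with (\ref{weak}), this implies
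$$\|u_n(t_n)-u(t)\|_H^2+2\int_0^{t_n}q_n^-\,ds\to0 .$$
Since $u$ is continuous, $u_n\to u$ in $C([0,T];H)$. The choice $t_n=T$ shows that $q_n\to0$ in $L^1$, and hence a.e.\ along a subsequence. By (\ref{q}) and Lemma \ref{L3}, $A(t,u_n(t))\rightharpoonup A(t,u(t))$ for a.e.\ $t$. For each $z\in X$ the functions $\la Au_n,z\ra$ are uniformly integrable, so Vitali's theorem gives $\xi=Au$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Existence. Take increasing finite-dimensional subspaces $V_n$ with dense union in $V$. Let $b_n=b$, and let $u_n(0)$ be the orthogonal projection in $H$ of $u_0$ onto $V_n$. By Lemma \ref{L3} and $(H4)$, Carath\'eodory's theorem gives a local solution of (\ref{gal}) with values in $V_n$. By (\ref{apriori}) it extends to $[0,T]$, and by $(H4)$ it lies in $W$. Proposition \ref{P} now yields a solution of (\ref{eq}).

(ii) Uniqueness. Let $u,v$ be two solutions, bounded by $M$ in $H$. Apply Lemma \ref{L2} to the constant sequence given by $U=V$, $w=u-v$, $\zeta=0$ and
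$$R=1+f^{1/\alpha}+\|u\|_V+\|v\|_V,\qquad g=2h(2M)R^\alpha+R\|w'\|_{V^*} .$$
We obtain $w=0$ a.e.\ on $\{R\le\lambda\}$ for every $\lambda$, so $u=v$.

(iii) By uniqueness, the whole sequence converges in Proposition \ref{P}. This proves the convergence of the Galerkin approximations and, with $V_n=V$, the continuous dependence on $(u_0,b)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We build a system with coordinates $y_k$ and $w_k$, $k\ge1$. Each $y_k$ decays on its own time scale $\tau_k$ and serves as a clock. At times of order $\tau_k$ it switches on two fields in turn. The first moves the content of $w_{k+1}$ into $w_k$, and the second amplifies $w_k$. Since $\tau_k\to0$, a perturbation can enter from $k=\infty$ at time zero. Scale-by-scale transfer of this kind is familiar from dyadic models of fluids, see in particular \cite{Tao16}. The obstruction to existence is modelled on the counterexamples of Yorke and Godunov to Peano's theorem in infinite dimensions \cite{Yo70,Go75}.

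Assume that (\ref{O}) fails. Put $\mu=\max\{3,1/(\alpha-1)\}$ and $D_k=k^{-\mu}$.

\begin{lem}\label{L4}
There are numbers $c_k>0$ and $\gamma_k\ge0$ such that, with $\tau_k=4^{-\alpha k}c_k$ and $d_k=\exp(-\sum_{i<k}\gamma_i)$,
$$\sum_kc_k<\infty,\qquad c_k\ge k^{-2},\qquad\tau_{k+1}\le\tfrac12\tau_k,\qquad\gamma_k\le\tau_k\,\kappa(4^k),\qquad d_k\le D_k .$$
\end{lem}

\begin{proof}
Let $\nu_k=4^{-\alpha k}\kappa(4^k)$, and choose $i(n)\in\{1,\dots,n\}$ with $\nu_{i(n)}=\max_{1\le k\le n}\nu_k$. Since $\kappa$ is nondecreasing, $\omega(4^n)\le4^\alpha\nu_{i(n)}$. For $n\ge2$ we have $\int_{4^{n-1}}^{4^n}dr/(r\log r)\ge1/n$. The failure of (\ref{O}) therefore gives $\sum_n1/(n\nu_{i(n)})<\infty$. Define
$$\gamma_k=\sum_{n:\ i(n)=k}\frac\mu n,\qquad c_k=\frac1{k^2}+\sum_{i\ge k}2^{k-i}\,\frac{\gamma_i}{\nu_i}.$$
Then $\sum_k\gamma_k/\nu_k<\infty$, so all $\gamma_k$ are finite and $\sum_kc_k<\infty$. Moreover $c_{k+1}\le2c_k$, $\gamma_k\le c_k\nu_k$, and $\sum_{i<k}\gamma_i\ge\sum_{n<k}\mu/n\ge\mu\log k$.
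\end{proof}

The coordinates $w_k$ take values in a Hilbert space $E$ with norm $|\cdot|$. We treat two cases together.
\begin{itemize}
\item For statement (1), let $E=\R$, $e_k=0$ and $Q_k=I$.
\item For statement (2), let $E=\ell^2$ with its standard basis $(e_k)$, and let $Q_k$ be the orthogonal projection onto the closed span of $\{e_i:i\ge k\}$.
\end{itemize}
We call a map \emph{dissipative} if its negative is monotone. Recall that $x\mapsto a(|x|)x/|x|$ is monotone if $a$ is nondecreasing and $a(0)=0$.

\medskip
\noindent\textbf{The transfer field.} On $E\times E$ let $J(x_1,x_2)=(x_2,-x_1)$ and
$$S(z)=\frac{Jz-\beta(z)z}{1+\beta(z)^2},\qquad\beta(z)=\sqrt{(|z|^2-1)^+}.$$
The map $S$ is continuous, $S(z)=Jz$ for $|z|\le1$, and $|S(z)|=\min\{|z|,1\}$. It is also dissipative. Indeed, $z=-(J+\beta(z))S(z)$. Writing $\varsigma=S(z)$ and $\tilde\varsigma=S(\tilde z)$, we get
$$\la\varsigma-\tilde\varsigma,z-\tilde z\ra=-\beta(z)\la\varsigma-\tilde\varsigma,\varsigma\ra-\beta(\tilde z)\la\tilde\varsigma-\varsigma,\tilde\varsigma\ra\le0,$$
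because $\beta(z)>0$ forces $|\varsigma|=1\ge|\tilde\varsigma|$, and likewise for $\tilde z$. Put $\eps_k=d_{k+1}/k$ and
$$Z_k(w)=\frac{3\pi}2D_k\,S\Big(\frac{Q_{k+1}w_k}{3D_k},\frac{Q_{k+1}w_{k+1}}{3D_k}\Big)+(\eps_ke_k,0),$$
regarded as a vector in the coordinates $w_k,w_{k+1}$. Since $S$ maps $(Q_{k+1}E)^2$ into itself, $Z_k$ is dissipative. Also $|Z_k|\le6D_k$.

\medskip
\noindent\textbf{The amplifying field.} Let
$$G_k(x)=a_k(|x|)\frac x{|x|},\qquad a_k(r)=\min\big\{4\gamma_kr,\ \max\{4D_k-2r,\,-8D_k\}\big\}.$$
The map $G_k$ is Lipschitz and $|G_k|\le8D_k$. Since $4\gamma_kr-a_k(r)$ is nondecreasing, $G_k-4\gamma_kI$ is dissipative. Let $\Gamma_k$ be the time-one map of the flow of $G_k$. It is continuous, and $\Gamma_k(x)$ is a positive multiple of $x$.

\begin{lem}\label{L5}
The flow of $G_k$ maps the ball $\{|x|\le6D_k\}$ into itself, and on this ball
$$\min\{e^{2\gamma_k}|x|,\,d_k\}\le|\Gamma_k(x)|\le3D_k .$$
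\end{lem}

\begin{proof}
The radius solves $r'=a_k(r)$, and $a_k(r)\le4D_k-2r$ on $[0,6D_k]$. This gives the invariance and $r(1)\le(2+4e^{-2})D_k\le3D_k$. For the lower bound we may assume $r(1)<D_k$, as $d_k\le D_k$. Since $a_k\ge0$ on $[0,2D_k]$, we then have $r<D_k$ and $r'\ge\min\{4\gamma_kr,2D_k\}$ on $[0,1]$. The set where $r'\ge2D_k$ has measure less than $1/2$, and $r'\ge4\gamma_kr$ elsewhere. Hence $r(1)\ge e^{2\gamma_k}r(0)$.
\end{proof}

\noindent\textbf{The clocks.} Write $\psi(x)=|x|^{\alpha-2}x$. Let $Y$ solve $Y'=-\psi(Y)$ with $Y(0)=2$, and define $\sigma>0$ by $Y(5\sigma)=1$. Choose Lipschitz functions $\chi_0,\chi_1,\chi_2\ge0$ on $\R$ as follows.
\begin{itemize}
\item $\chi_0\le1$, with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[Y(4\sigma),\infty)$.
\item $\chi_1$ is supported in $[Y(3\sigma),Y(2\sigma)]$, $\chi_2$ is supported in $[Y(4\sigma),Y(3\sigma)]$, and $\int_0^\infty\chi_i(Y(s))\,ds=1$ for $i=1,2$.
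\end{itemize}

\noindent\textbf{The operator.} Let $H=\ell^2(\mathbb N)\times\ell^2(\mathbb N;E)$. For $v=(y,w)\in H$ put $p_k=y_k/\sqrt{c_k}$ and $p_0=2$. Let $V$ consist of those $v$ for which
$$\|v\|_V^\alpha:=\sum_{k\ge1}4^{\alpha k}\big(|p_k|^\alpha+|w_k|^\alpha\big)<\infty .$$
This is a reflexive space, continuously and densely embedded into $H$. The embedding is compact if $E=\R$. Let $\iota_kx$ denote the vector $x\in E$ placed in the coordinate $w_k$, so that $\|\iota_kx\|_{V^*}=4^{-k}|x|$. Let $\Pi_k$ be the metric projection of $E$ onto the ball $\{|x|\le6D_k\}$.

We define $A=A_0+B$. Here $A_0$ is the derivative of $-\|v\|_V^\alpha/\alpha$. Its $y_k$-component is $-4^{\alpha k}c_k^{-1/2}\psi(p_k)$ and its $w_k$-component is $-4^{\alpha k}\psi(w_k)$. The operator $B$ has only $w$-components:
\begin{equation}\label{B}
B(y,w)=\sum_{k\ge1}\Big[4^{\alpha k}\chi_0(p_{k-1})\,\iota_k\psi(\Pi_kw_k)+\frac{\chi_1(p_k)}{\tau_k}Z_k(w)+\frac{\chi_2(p_k)}{\tau_k}\,\iota_kG_k(w_k)\Big].
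\end{equation}
The first term in the bracket combines with $A_0$ to give the \emph{damping} of $w_k$,
\begin{equation}\label{damp}
-4^{\alpha k}\big[\psi(w_k)-\chi_0(p_{k-1})\psi(\Pi_kw_k)\big].
\end{equation}
This is a nonpositive multiple of $w_k$, and it vanishes when $\chi_0(p_{k-1})=1$ and $|w_k|\le6D_k$. It is dissipative in $w_k$, because the bracket is a convex combination of the monotone maps $\psi$ and $\psi-\psi\circ\Pi_k$.

\begin{lem}\label{L6}
The operator $A:V\to V^*$ is continuous, and for all $v,\tilde v\in V$,
\begin{gather*}
\|A(v)\|_{V^*}\le C(1+\|v\|_V^{\alpha-1}),\qquad2\la A(v),v\ra\le-\|v\|_V^\alpha+C,\\
\la A(v)-A(\tilde v),v-\tilde v\ra\le C\kappa\big(\max\{\|v\|_V,\|\tilde v\|_V\}\big)\|v-\tilde v\|_H^2 .
\end{gather*}
\end{lem}

\begin{proof}
For $k\ge1$, if $\chi_i(p_k)\ne0$ then $\|v\|_V\ge4^k$. So the $k$-th bracket in (\ref{B}) vanishes unless $4^{k-1}\le1+\|v\|_V$. Thus $B$ is locally a finite sum of continuous maps, and $A$ is continuous.

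By Lemma \ref{L4} and the choice of $\mu$, the $k$-th bracket has $V^*$-norm at most
$$C4^{(\alpha-1)k}\big(D_k^{\alpha-1}+D_k/c_k\big)\le C4^{(\alpha-1)k}/k .$$
Summing over $k$ gives $\|B(v)\|_{V^*}\le\frac14\|v\|_V^{\alpha-1}+C$. The first two estimates follow, since $\|A_0(v)\|_{V^*}=\|v\|_V^{\alpha-1}$ and $\la A_0(v),v\ra=-\|v\|_V^\alpha$.

Let $v=(y,w)$, $\tilde v=(\tilde y,\tilde w)$ and $r=\max\{\|v\|_V,\|\tilde v\|_V\}$. The $y$-components of $A$ are dissipative and do not depend on $w$. For fixed $y$, the damping and the fields $Z_k$ are dissipative in $w$. Hence
$$\la A(v)-A(\tilde v),v-\tilde v\ra\le\sum_k\frac{4\gamma_k}{\tau_k}\chi_2(p_k)|w_k-\tilde w_k|^2+\|B(y,\tilde w)-B(\tilde y,\tilde w)\|_H\|v-\tilde v\|_H .$$
Whenever $\chi_2(p_k)\ne0$ we have $\gamma_k/\tau_k\le\kappa(4^k)\le\kappa(r)$. Since the $\chi_i$ are Lipschitz and $c_k^{-1/2}\le k$,
\begin{align*}
\|B(y,\tilde w)-B(\tilde y,\tilde w)\|_H&\le C\sum_{4^{k-1}\le1+r}4^{\alpha k}\big(kD_k^{\alpha-1}+k^3D_k\big)\|v-\tilde v\|_H\\
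&\le C(1+r^\alpha)\|v-\tilde v\|_H .
\end{align*}
As $1+r^\alpha\le\kappa(r)$, the third estimate follows.
\end{proof}

We take the initial value $u_0=\big((2\sqrt{c_k})_k,0\big)\in H$. Put $t_k=\sigma\tau_k$, so that $4t_{k+1}\le2t_k$.

\begin{lem}\label{L7}
Let $u=(y,w)$ solve $u'=A(u)$, $u(0)=u_0$ on $[0,T]$. For all $k$ with $4t_k\le T$, the vectors $x_k=w_k(4t_k)$ satisfy
\begin{equation}\label{rec}
|x_k|\le3D_k,\qquad x_k\in Q_kE,\qquad x_k=\Gamma_k(x_{k+1}+\eps_ke_k).
\end{equation}
\end{lem}

\begin{proof}
On each time interval below, the coordinates under consideration solve a closed system with a one-sided Lipschitz right-hand side. Such a system has at most one forward solution, so it suffices to exhibit one.

First, $p_k(t)=Y(t/\tau_k)$. Hence $Z_k$ acts only during $[2t_k,3t_k]$ and $G_k$ only during $[3t_k,4t_k]$. Also $\chi_0(p_{k-1})=1$ up to time $4t_{k-1}$, where $t_0=\infty$.

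On $[0,2t_k]$ only the damping acts on $w_k$, so $w_k=0$. Put
$$s_k(t)=\int_0^t\tau_k^{-1}\chi_1(p_k)\,ds,$$
which increases from $0$ to $1$ on $[2t_k,3t_k]$. On this interval $\frac d{dt}|w_k|\le6D_ks_k'$, so $|w_k|\le6D_k$ and the damping of $w_k$ vanishes. Consequently $w_k(3t_k)\in Q_kE$. On $[3t_k,4t_k]$ the coordinate $w_k$ follows the flow of $G_k$ for a total time $1$, and by Lemma \ref{L5} its damping still vanishes. So $x_k=\Gamma_k(w_k(3t_k))$, and the first two assertions hold.

Apply this with $k+1$ in place of $k$. We find that $w_{k+1}=x_{k+1}$ on $[4t_{k+1},2t_k]$, with $x_{k+1}\in Q_{k+1}E$ and $|x_{k+1}|\le3D_{k+1}\le3D_k$. Since $S=J$ on the unit ball, the solution on $[2t_k,3t_k]$ is
\begin{equation}\label{rot}
w_k=\sin\Big(\frac\pi2s_k\Big)x_{k+1}+s_k\eps_ke_k,\qquad w_{k+1}=\cos\Big(\frac\pi2s_k\Big)x_{k+1}.
\end{equation}
Thus $w_k(3t_k)=x_{k+1}+\eps_ke_k$, which gives the last assertion.
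\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The hypotheses on $A$ were verified in Lemma \ref{L6}.

(1) Let $E=\R$. We have $\Gamma_k(0)=0$ and, by Lemma \ref{L5}, $\Gamma_k(d_{k+1})\ge d_k$. Starting from any $x_1\in[0,1]=[0,d_1]$, the intermediate value theorem gives $x_{k+1}\in[0,d_{k+1}]$ with $\Gamma_k(x_{k+1})=x_k$ for all $k$.

Define $y$ and $w$ as in the proof of Lemma \ref{L7}. That is, $w_k$ is zero up to time $2t_k$, is given by (\ref{rot}) on $[2t_k,3t_k]$, follows the flow of $G_k$ on $[3t_k,4t_k]$, and equals $x_k$ until time $2t_{k-1}$. If $k\ge2$, it is then emptied according to (\ref{rot}) and remains zero after time $3t_{k-1}$. All coordinate equations hold on $[0,\infty)$, and $|w_k|\le6D_k\le6$. Moreover,
$$\int_0^\infty4^{\alpha k}|p_k|^\alpha\,dt=2c_k,\qquad\int_0^\infty4^{\alpha k}|w_k|^\alpha\,dt\le Cc_{k-1}\quad(k\ge2).$$
So for every $T$ we have $u=(y,w)\in X$ and $Au\in X^*$. Finitely supported sequences are dense in $V$, and hence $u(t)=u_0+\int_0^tAu\,ds$ in $V^*$. Thus $u$ is a solution. Each $x_k$ determines $x_1$, and $t_k\to0$. Different values of $x_1$ therefore give solutions that differ on every interval $[0,T]$.

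(2) Let $E=\ell^2$ and suppose that a solution exists on some $[0,T]$. Then (\ref{rec}) holds for all large $k$, and we consider only such $k$. The vectors $x_{k+1}$ and $e_k$ are orthogonal, and $d_k=e^{\gamma_k}d_{k+1}$. By Lemma \ref{L5}, the ratios $\varrho_k=|x_k|/d_k$ satisfy
$$\varrho_k\ge\min\big\{1,\ e^{\gamma_k}\max\{\varrho_{k+1},1/k\}\big\}.$$
Iterating from $n$ down to $k$, we get
$$\varrho_k\ge\min\Big\{1,\frac{d_k}{n\,d_{n+1}}\Big\}\ge\min\{1,d_kn^2\}\qquad\text{for all }n\ge k .$$
Hence $\varrho_k\ge1$ for all large $k$, and so $0<\eps_k\le|x_{k+1}|/k$. Since $x_k$ is a positive multiple of $x_{k+1}+\eps_ke_k$, we obtain for $n>k$
$$\frac{|Q_nx_k|^2}{|x_k|^2}=\frac{|Q_nx_{k+1}|^2}{|x_{k+1}|^2+\eps_k^2}\ge\frac1{1+k^{-2}}\cdot\frac{|Q_nx_{k+1}|^2}{|x_{k+1}|^2}.$$
We iterate this and use $Q_nx_n=x_n$. The result is
$$|Q_nx_k|^2\ge|x_k|^2\prod_{i\ge1}(1+i^{-2})^{-1}>0\qquad\text{for all }n>k.$$
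This is impossible, since $Q_nx_k\to0$ as $n\to\infty$.
\end{proof}

\begin{rem}\label{Rsob}
For $\alpha=2$, the space $V$ is a weighted $\ell^2$-sum, with weight $4^k$ on $w_k$ and $\tau_k^{-1/2}$ on $y_k$. Up to equivalent norms, $H_0^1(0,\pi)$ and $H^1(\R)$ are the $\ell^2$-sums of subspaces $E_n\subseteq L^2$ with weights $n\ge1$. In the first case $E_n$ is spanned by $\sin nx$. In the second it is the infinite-dimensional space of functions with frequencies in $\{n-1\le|\xi|<n\}$. Place $w_k$ in $E_{4^k}$ and $y_k$ in $E_{n_k}$, where the $n_k$ are distinct odd integers comparable to $\tau_k^{-1/2}$. Let $A$ act as $-n^2$ on the unused part of each $E_n$. This realizes both examples in the usual Sobolev triples, with an equivalent norm on $V$.
\end{rem}

\subsection{Proof of Theorem \ref{T3}}

(1) Let $w=u-v$ be the difference of two such functions. Put $R=1+f^{1/\alpha}+\|u\|_V+\|v\|_V$ and $\eps=\theta/4$. With $U=V$, define
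$$\Phi(t)=\sum_{j\ge0}2^{-\eps j}F_{2^j}(w(t)).$$
By Lemma \ref{L1},
\begin{equation}\label{rough}
\sum_{j\ge0}2^{-\eps j}\Big|\frac d{dt}F_{2^j}(w)\Big|\le2\|w'\|_{V^*}\sum_{j\ge0}2^{-\eps j}\min\{2^j,R\}\le CR^{1-\eps}\|w'\|_{V^*}.
\end{equation}
By H\"older's inequality, even $R^{1-\eps/2}\|w'\|_{V^*}$ is integrable. So $\Phi$ is absolutely continuous and may be differentiated term by term. Also $\Phi(0)=0$.

For given $t$, let $i\ge0$ be the least integer with $2^i\ge\|w(t)\|_V$, and let $a=\sum_{j\ge i}2^{-\eps j}$. Then $a\ge2^{-\eps i}/\eps$ and $\Phi\ge a\|w\|_H^2$. If $i\ge1$, then $2^i<2\|w\|_V$. Hence in all cases
$$\sum_{0\le j<i}2^{(1-\eps)j}\le4\cdot2^{-\eps i}\|w\|_V\le\theta a\|w\|_V .$$
Lemma \ref{L1} and $(H2')$ now give
\begin{equation}\label{fine}
\Phi'\le2a\big(\la w',w\ra+\theta\|w'\|_{V^*}\|w\|_V\big)\le CR^\alpha\omega(R)\,\Phi .
\end{equation}
On the set $\{\Phi>0\}$ we use (\ref{fine}) if $R\le\Phi^{-2/\eps}$, and (\ref{rough}) otherwise. This yields
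$$\Phi'\le g\,\Phi\,\omega\big(\Phi^{-2/\eps}\big),\qquad g=C\big(R^\alpha+R^{1-\eps/2}\|w'\|_{V^*}\big)\in L^1([0,T]).$$
By (\ref{O2}), $\int_0^1dx/(x\,\omega(x^{-2/\eps}))=\infty$. Osgood's lemma gives $\Phi\equiv0$, and so $w=0$.

\medskip
(2) Here $\kappa(r)=(1+r^2)\omega(r)$ and $\sum_i1/\omega(4^i)<\infty$. We keep $Y$, $\sigma$ and $\chi_1$ from Section 2.2, but now set
$$c_k=\sum_{i\ge1}\frac{2^{-|k-i|}}{\omega(4^i)},\qquad\tau_k=16^{-k}c_k,\qquad D_k=\frac{\sqrt{c_k}}k,\qquad L=4e^{96\sigma}.$$
Then $\sum_kc_k<\infty$, $\tau_k^{-1}\le\kappa(4^k)$, $8\le\tau_k/\tau_{k+1}\le32$ and $D_{k+1}\ge D_k/4$. Let $H=\ell^2\times\ell^2$ and $\|v\|_V^2=\sum_k\tau_k^{-1}(y_k^2+w_k^2)$. The embedding is compact. With $p_k=y_k/\sqrt{c_k}$, define $A$ as the right-hand side of
$$y_k'=-\frac{y_k}{\tau_k},\qquad w_k'=-\frac{w_k}{\tau_k}+\frac L{\tau_k}\chi_1(p_k)\,\pi_k(w_{k+1}),$$
where $\pi_k$ is truncation to $[-D_k,D_k]$. Let $B$ denote the nonlinear part. As before, $\chi_1(p_k)\ne0$ implies $\|v\|_V\ge4^k$. Therefore, with $r=\max\{\|v\|_V,\|\tilde v\|_V\}$,
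$$\|B(v)\|_{V^*}^2\le C\sum_{4^k\le\|v\|_V}\frac{16^k}{k^2},\qquad\|B(v)-B(\tilde v)\|_{V^*}^2\le C\kappa(r)\|v-\tilde v\|_H^2 .$$
The first bound gives $(H3)$ and $(H4)$. The second gives continuity and, by Young's inequality, $(H2')$ with $\theta=1/2$.

Take again $u_0=((2\sqrt{c_k})_k,0)$, so that $p_k(t)=Y(t/\tau_k)$. Put
$$m_k(t)=\int_0^t\tau_k^{-1}\chi_1(p_k(s))\,e^{s/\tau_k-s/\tau_{k+1}}\,ds .$$
Then $m_k(\infty)\ge e^{-96\sigma}$. For $x_1\in[0,D_1]$, define
$$x_{k+1}=\frac{x_k}{Lm_k(\infty)}\le\frac{x_k}4,\qquad w_k(t)=Lx_{k+1}m_k(t)e^{-t/\tau_k}.$$
We have $x_k\le D_k$ and $0\le w_k(t)\le x_ke^{-t/\tau_k}$, with equality on the right for $t\ge3\sigma\tau_k$. So the truncations are inactive, all coordinate equations hold, and $\int_0^\infty\|u\|_V^2\,dt\le\sum_k(2c_k+x_k^2)<\infty$. As in Section 2.2, we obtain a continuum of solutions on every interval $[0,T]$.\qed

\section{Application to examples}

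The first example combines Burgers and reaction terms with a quasi-linear diffusion, on a domain that may be unbounded. The corresponding example in \cite[Section 3]{Liu11} has a bounded interval and linear diffusion. Uniqueness is obtained there when $F'$ grows at most linearly and $g'$ is bounded above by a quadratic polynomial.

\begin{exa}
Let $\Lambda\subseteq\R$ be any open interval, $V=H_0^1(\Lambda)$ and $H=L^2(\Lambda)$. Consider
\begin{equation}\label{ex1}
u'=\partial_x\big(a(t,x,\partial_xu)+F(u)\big)+g(u)+b,\qquad u(0)=u_0 .
\end{equation}
Let $a$ be a Carath\'eodory function, let $F,g$ be continuous, and put $\ell(s)=\log\log(e^e+s)$. Assume that for some $c>0$ and all $z,\tilde z\in\R$, with $s=|z|+|\tilde z|$,
\begin{gather*}
|a(t,x,z)|\le C|z|,\qquad(a(t,x,z)-a(t,x,\tilde z))(z-\tilde z)\ge c|z-\tilde z|^2,\\
|F(z)|\le C(|z|+|z|^3),\qquad|g(z)|\le C(|z|+z^4),\qquad g(z)z\le Cz^2,\\
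\max\big\{|F(z)-F(\tilde z)|^2,\ (g(z)-g(\tilde z))(z-\tilde z)\big\}\le C(1+s^4)\ell(s)|z-\tilde z|^2 .
\end{gather*}
Then $(\ref{ex1})$ has a unique solution for all $u_0\in H$ and $b\in L^2([0,T];V^*)$, and it depends continuously on these data.
\end{exa}

\begin{proof}
We take $\alpha=2$ and use $\|v\|_\infty^2\le2\|v\|_H\|\partial_xv\|_H\le\|v\|_V^2$. Condition $(H1)$ follows from dominated convergence, and $(H3)$ from $\int_\Lambda F(v)\partial_xv\,dx=0$. Condition $(H4)$ follows from
$$\|F(v)\|_H\le C(1+\|v\|_\infty^2)\|v\|_H,\qquad\|g(v)\|_{V^*}\le C\|v\|_H+C\|v\|_\infty^2\|v\|_H^2 .$$
Let $s=\|v_1\|_\infty+\|v_2\|_\infty$ and $r=\|v_1\|_V+\|v_2\|_V$. By Young's inequality,
$$\la A(t,v_1)-A(t,v_2),v_1-v_2\ra\le C(1+s^4)\ell(s)\|v_1-v_2\|_H^2 .$$
Here $s\le r$ and $s^4\le Cr^2(\|v_1\|_H+\|v_2\|_H)^2$. So $(H2)$ holds with $\kappa(r)=(1+r^2)\ell(r)$, which satisfies (\ref{O}), and Theorem \ref{T1} applies.
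\end{proof}

The second example is the hyperdissipative Navier--Stokes system on $\R^3$,
\begin{equation}\label{ex2}
u'+(u\cdot\nabla)u+\nabla p=-D^2u+b,\qquad\nabla\cdot u=0,\qquad u(0)=u_0 ,
\end{equation}
where $D$ is the Fourier multiplier with symbol $|\xi|^{5/4}/\ell(|\xi|)$ and $\ell\ge1$ is nondecreasing. For smooth data and $b=0$, Tao \cite{Tao09} proved global regularity under the condition
\begin{equation}\label{tao}
\int_1^\infty\frac{ds}{s\,\ell(s)^4}=\infty .
\end{equation}
In the periodic case the exponent $4$ was lowered to $2$ in \cite{BMR}. Theorem \ref{T3} shows that (\ref{tao}) also gives uniqueness for rough data, with no energy inequality assumed. Let $H$ be the space of divergence-free fields in $L^2(\R^3;\R^3)$, and let $V\subseteq H$ be defined by $\|v\|_V^2=\|v\|_H^2+\|Dv\|_H^2<\infty$.

\begin{exa}
Assume $(\ref{tao})$, and that $\ell(s)\le C_\eps(1+s)^\eps$ for every $\eps>0$. One may take $\ell(s)=(\log(e+s))^{1/4}$. Then for $u_0\in H$ and $b\in L^2([0,T];V^*)$, the system $(\ref{ex2})$ has at most one weak solution in $L^\infty([0,T];H)\cap L^2([0,T];V)$.
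\end{exa}

\begin{proof}
We have $A(v)=-D^2v+B(v)$, where $\la B(v),\varphi\ra=\int(v\otimes v):\nabla\varphi\,dx$. By the inequalities of H\"older and Sobolev, $I=\int|v||w||\nabla\varphi|\,dx$ satisfies both
\begin{align*}
I&\le\|v\|_{L^{12}}\|w\|_{L^2}\|\nabla\varphi\|_{L^{12/5}}\le C\|v\|_{H^{5/4}}\|w\|_H\|\varphi\|_{H^{5/4}},\\
I&\le\|v\|_{L^4}\|w\|_{L^4}\|\nabla\varphi\|_{L^2}\le C\|v\|_{H^1}\|w\|_{H^1}\|\varphi\|_{H^1}.
\end{align*}
As in \cite{Tao09}, we split $v$ and $\varphi$ at a frequency $N\ge1$. For $z\in V$ we have $\|z_{\le N}\|_{H^{5/4}}\le C\ell(N)\|z\|_V$, $\|z_{>N}\|_{H^1}\le CN^{-1/8}\|z\|_V$ and $\|z\|_{H^1}\le C\|z\|_V$. Using the first bound on $I$ when both frequencies are low, and the second otherwise, we get
$$I\le C\|v\|_V\big(\ell(N)^2\|w\|_H+N^{-1/8}\|w\|_V\big)\|\varphi\|_V .$$
Let $w=v_1-v_2$ and $r=\|v_1\|_V+\|v_2\|_V$, and choose $N=N(r)=C_0(1+r)^8$ with $C_0$ large. Then
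\begin{equation}\label{ns}
\|B(v_1)-B(v_2)\|_{V^*}\le\tfrac14\|w\|_V+Cr\,\ell(N(r))^2\|w\|_H .
\end{equation}
Also $\la D^2w,w\ra=\|w\|_V^2-\|w\|_H^2$ and $\|D^2w\|_{V^*}\le\|w\|_V$. By Young's inequality, $(H2')$ holds with $\alpha=2$, $\theta=1/5$ and $\kappa(r)=(1+r^2)\ell(N(r))^4$. The substitution $s=N(r)$ shows that (\ref{O2}) follows from (\ref{tao}).

Finally, (\ref{ns}) with $v_2=0$ gives $\|A(v)\|_{V^*}\le C_\eps(1+\|v\|_V)^{1+\eps}(1+\|v\|_H)$ for every $\eps>0$. So any weak solution in the stated class has $u'\in L^q([0,T];V^*)$ for all $q<2$, and Theorem \ref{T3}(1) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti, M. Veraar, The critical variational setting for stochastic evolution equations, \emph{Probab. Theory Related Fields} 188 (2024), 957--1015.

\bibitem{BMR} D. Barbato, F. Morandin, M. Romito, Global regularity for a slightly supercritical hyperdissipative Navier--Stokes system, \emph{Anal. PDE} 7 (2014), 2009--2027.

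\bibitem{Go75} A. N. Godunov, Peano's theorem in Banach spaces, \emph{Funct. Anal. Appl.} 9 (1975), 53--55.

\bibitem{H89} N. Hirano, Nonlinear evolution equations with nonmonotonic perturbations, \emph{Nonlinear Anal.} 13 (1989), 599--609.

\bibitem{KR} A. Kaltenbach, M. R\r{u}\v{z}i\v{c}ka, Note on the existence theory for pseudo-monotone evolution problems, arXiv:1905.13591.

\bibitem{Li69} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Liu11} W. Liu, Existence and uniqueness of solutions to nonlinear evolution equations with locally monotone operators, \emph{Nonlinear Anal.} 74 (2011), 7543--7561; arXiv:1011.0562.

\bibitem{LR10} W. Liu, M. R\"ockner, SPDE in Hilbert space with locally monotone coefficients, \emph{J. Funct. Anal.} 259 (2010), 2902--2922.

\bibitem{LR13} W. Liu, M. R\"ockner, Local and global well-posedness of SPDE with generalized coercivity conditions, \emph{J. Differential Equations} 254 (2013), 725--755.

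\bibitem{RSZ} M. R\"ockner, S. Shang, T. Zhang, Well-posedness of stochastic partial differential equations with fully local monotone coefficients, \emph{Math. Ann.} 390 (2024), 3419--3469; arXiv:2206.01107.

\bibitem{S97} N. Shioji, Existence of periodic solutions for nonlinear evolution equations with pseudomonotone operators, \emph{Proc. Amer. Math. Soc.} 125 (1997), 2921--2929.

\bibitem{Tao09} T. Tao, Global regularity for a logarithmically supercritical hyperdissipative Navier--Stokes equation, \emph{Anal. PDE} 2 (2009), 361--366.

\bibitem{Tao16} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016), 601--674.

\bibitem{Yo70} J. A. Yorke, A continuous differential equation in Hilbert space without existence, \emph{Funkcial. Ekvac.} 13 (1970), 19--21.

\bibitem{Yu95} V. I. Yudovich, Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid, \emph{Math. Res. Lett.} 2 (1995), 27--38.

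\bibitem{Z90} E. Zeidler, \emph{Nonlinear Functional Analysis and its Applications}, II/A and II/B, Springer, New York, 1990.

\end{thebibliography}

\end{document}
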